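# Level ordering and exact quantum defect of the anomalous hydrogen atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bound states of the fractional Coulomb Hamiltonian $|p|^{2\alpha}-Z/r$ in three dimensions are studied without Bohr's postulate and without expanding around $\alpha=1$. In every shell, the levels are proved to increase strictly with the angular momentum $l$ for $1/2<\alpha<1$, and to decrease strictly for $1<\alpha\le 5/4$. Each shell lies between the fractional Bohr energy and a second explicit energy, and both bounds are asymptotically sharp. A virial theorem for finite dilations then gives the Rydberg formula at fixed $l$, with the exact quantum defect $(\alpha-1)(l+\frac12)/(2\alpha-1)$. Its Rydberg constant differs from that of the fractional Bohr model.

**Keywords:** anomalous hydrogen atom, fractional virial theorem, level ordering, quantum defect

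**PACS:** 03.65.Ge, 03.65.Sq, 02.30.Tb

## 1. Introduction

The levels of ordinary hydrogen depend only on the principal quantum number, and Bohr's circular orbits give them exactly. Both facts rely on a kinetic energy quadratic in the momentum. Fractional quantum mechanics$^{[1,2]}$ replaces the square by another power. After a rescaling, the hydrogen Hamiltonian becomes
$$H=|p|^{2\alpha}-\frac Zr,\qquad |p|^{2\alpha}=(-\Delta)^\alpha\ \text{ on }\mathbb R^3,\qquad \alpha>\tfrac12,\quad Z>0. \tag{1}$$
Laskin$^{[2]}$ and Zhang$^{[3]}$ combined the virial relation with Bohr's postulate and obtained
$$E^{\rm B}_N=-(2\alpha-1)\Big(\frac{Z}{2\alpha N}\Big)^{\frac{2\alpha}{2\alpha-1}},\qquad N=1,2,\dots \tag{2}$$
This is Eq. (39) of Ref. [3], with $Z=e^2\sqrt{2m_e}/(4\pi\varepsilon_0\hbar)$. There it is used with $2\alpha=2.3566$ to compute transition energies.

Less is known about the true eigenvalues $E_{N,l}$ of (1). Envelope theory shows that (2) is an upper bound for $\alpha<1$ and a lower bound for $\alpha>1$, but it does not distinguish the values of $l$ within a shell.$^{[4,5]}$ In 2019, Stephanovich found by variational and numerical calculations that the orbital degeneracy is lifted in two dimensions.$^{[6]}$ In 2026, Semay, Tourbez and Keszeli computed the three-dimensional splitting for several states, to first order in $\alpha-1$.$^{[5]}$ The general ordering theorems of Baumgartner, Grosse and Martin$^{[7]}$ concern the ordinary Laplacian. We know of no earlier nonperturbative determination of the order of the levels of (1), or of its quantum defect.

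In this article we obtain both. Define
$$E^{\rm S}(\nu)=-\Big(\frac{Z}{2\alpha\,\nu\sin(\pi/2\alpha)}\Big)^{\frac{2\alpha}{2\alpha-1}} . \tag{3}$$
For $1/2<\alpha<1$ and every $N$ we prove
$$E^{\rm S}(N)<E_{N,0}<E_{N,1}<\dots<E_{N,N-1}<E^{\rm B}_N , \tag{4}$$
and for $1<\alpha\le5/4$ we prove the reversed chain. Only the last link is the known envelope bound. For fixed $l$ and $1/2<\alpha<l+3/2$ we also prove
$$E_{N,l}=E^{\rm S}\big(N-\delta_l+o(1)\big)\quad(N\to\infty),\qquad \delta_l=\frac{\alpha-1}{2\alpha-1}\Big(l+\frac12\Big). \tag{5}$$

The method is to square the equation in momentum space, where it becomes a Sturm–Liouville problem up to a bounded Fourier multiplier. Comparison with a squared equation was used by Martin and Roy for the semirelativistic ground state.$^{[8]}$ The use of ladder operators to order levels goes back to Ref. [7], and the use of finite dilations in virial theorems to Weidmann.$^{[9]}$

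## 2. Fractional operators in momentum space

### 2.1 The Coulomb operator

The operator $H$ is defined by its quadratic form on $H^\alpha(\mathbb R^3)$. Since $\alpha>1/2$, the potential is relatively form compact and the negative spectrum is discrete. For a fixed spherical harmonic $\mathcal Y_l$ of degree $l$, we list the negative eigenvalues in increasing order, with multiplicity, as $E_{N,l}$, $N=l+1,l+2,\dots$ We use the notation
$$c=2\alpha-1,\quad s=\frac c2,\quad m=l+1,\quad \mu=l+\frac12,\quad n=N-l-1,$$
$$t=\ln|p|,\quad X=e^{-t},\quad Y=e^{ct},\quad w=X+Y,\quad D=-i\frac{d}{dt}.$$

Write the momentum wave function as $|p|^{-2}f(t)\mathcal Y_l$. Its squared norm is $\int X|f|^2dt$, and its kinetic energy is $\int Y|f|^2dt$. The operator $1/r$ has the kernel $\pi^{-1}\mathsf Q_l(\cosh(t-t'))$, where $\mathsf Q_l$ is the Legendre function of the second kind. Its well-known Mellin diagonalization$^{[10,11]}$ reads
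$$\Big\langle\frac1r\Big\rangle=\langle f,\omega_m(D)^{-1}f\rangle,\qquad 
\omega_\nu(z)=2\,\frac{\Gamma(\frac{\nu+1+iz}2)\Gamma(\frac{\nu+1-iz}2)}{\Gamma(\frac{\nu+iz}2)\Gamma(\frac{\nu-iz}2)} . \tag{6}$$
For $\nu>0$, the function $\omega_\nu$ is even, positive on $\mathbb R$, and holomorphic without zeros in $|\operatorname{Im}z|<\nu$. The recurrence and Stirling formulas for $\Gamma$ give
$$\omega_\nu(z)\,\omega_{\nu+1}(z)=z^2+\nu^2,\qquad \omega_\nu(z)=z\big(1+O(z^{-2})\big), \tag{7}$$
the latter as $\operatorname{Re}z\to+\infty$ with $\operatorname{Im}z$ bounded.

The operator $K=w^{-1/2}\omega_m(D)^{-1}w^{-1/2}$ on $L^2(\mathbb R)$ is compact, positive and injective. Denote its eigenvalues by $1/\lambda_{n,l}$, with $\lambda_{0,l}\le\lambda_{1,l}\le\cdots$. For $\kappa>0$, a translation of $t$ turns $\kappa X+Y$ into $\kappa^{c/(1+c)}w$. Hence the number of levels below $-\kappa$ equals the number of $\lambda_{n,l}$ below $Z\kappa^{-c/(1+c)}$. It follows that
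$$E_{N,l}=-\big(Z/\lambda_{n,l}\big)^{(1+c)/c}. \tag{8}$$

### 2.2 The squared Schrödinger equation

From now on we assume $s<m$, that is, $\alpha<l+3/2$. Let $\mathcal D$ be the space of $\psi$ with $\psi,\psi'\in L^2(w\,dt)$. The subspace $C_c^\infty$ is dense in $\mathcal D$.

By the Paley–Wiener theorem, $f\in L^2(w\,dt)$ exactly when $\hat f$ belongs to the Hardy space of the strip $-\frac12<\operatorname{Im}z<s$. The boundary values are the Fourier transforms of $X^{1/2}f$ and $Y^{1/2}f$. On the closed strip, $|\omega_m(z)|$ is comparable to $1+|z|$. Therefore $f\mapsto\psi=\omega_m(D)^{-1}f$ maps $L^2(w\,dt)$ bijectively onto $\mathcal D$, and
$$Q_l[\psi]:=\int w|f|^2dt=\langle X^{1/2}\psi,\Omega_{1/2}(D)X^{1/2}\psi\rangle+\langle Y^{1/2}\psi,\Omega_s(D)Y^{1/2}\psi\rangle . \tag{9}$$
Here, by (6) and (7),
$$\Omega_\sigma(\xi)=|\omega_m(\xi+i\sigma)|^2=\omega_{m+\sigma}(\xi)\,\omega_{m-\sigma}(\xi),\qquad \Omega_{1/2}(\xi)=\xi^2+\mu^2 . \tag{10}$$

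For a form $q$ on $\mathcal D$, let $e_0(q)\le e_1(q)\le\cdots$ be the min–max values of $q[\psi]/\int|\psi|^2w^{-1}dt$. Since $K(w^{1/2}f)=w^{-1/2}\psi$, the form $Q_l$ represents $K^{-2}$. Thus
$$\lambda_{n,l}^2=e_n(Q_l). \tag{11}$$

We introduce the variable
$$x=\int_{-\infty}^t\frac{dt'}{w(t')}\in(0,L),\qquad L=\int_0^\infty\frac{dp}{1+p^{2\alpha}}=\frac{\pi}{2\alpha\sin(\pi/2\alpha)} .$$
A prime will denote $d/dt$, so that $\psi_x=w\psi'$. At the two ends,
$$x=X^{-1}\big(1+O(Y/X)\big),\qquad L-x=(cY)^{-1}\big(1+O(X/Y)\big).$$
Hardy's inequality then gives $\mathcal D=H_0^1(0,L)$. Since $\int XY\,dx\le\int\min(X,Y)\,dt<\infty$, we also have
$$wX-\frac1{x^2}\in L^1(0,L),\qquad wY-\frac1{c^2(L-x)^2}\in L^1(0,L). \tag{12}$$

If the two symbols in (9) are replaced by $\xi^2+A+\frac14$ and $\xi^2+B+s^2$, an integration by parts gives the local form
$$q_{A,B}[\psi]=\int_0^L\Big(|\psi_x|^2+w(AX+BY)|\psi|^2\Big)dx . \tag{13}$$
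For $A>-\frac14$ and $B>-s^2$, this form is equivalent to the squared norm of $\mathcal D$, and so is $Q_l$. All these forms have discrete spectrum.

### 2.3 Bounds on the symbol

**Lemma 1.** *For $0<s<\frac12$ and real $\xi$,*
$$\xi^2+l(l+1)+s^2<\Omega_s(\xi)<\xi^2+(m-s)^2 . \tag{14}$$
*For $\frac12<s<1$ both inequalities are reversed. For all $0<s<m$,*
$$\int_{\mathbb R}\ln\frac{\Omega_s(\xi)}{\xi^2+\mu^2}\,d\xi=0. \tag{15}$$

*Proof.* The integral representation of the digamma function gives, for $\nu>\frac12$,
$$\partial_\nu\ln\omega_\nu(\xi)=\int_0^\infty\frac{e^{-(\nu-1/2)y}}{\cosh(y/2)}\cos(\xi y)\,dy>0.$$
The sign holds because $e^{-(\nu-1/2)|y|}$ and $1/\cosh(y/2)$ both have positive Fourier transforms. By (7) and (10),
$$\Omega_s=\big(\xi^2+(m-s)^2\big)\frac{\omega_{m+s}}{\omega_{m+1-s}} .$$
This proves the right inequality in (14) and its reversal.

Next, the function $\ln|\omega_m(z)|^2-\ln\big(|z|^2+l(l+1)\big)$ is superharmonic in $|\operatorname{Im}z|<\frac12$ and is not constant. It vanishes on the boundary by (10), and at infinity by (7). It is therefore positive, which is the left inequality for $s<\frac12$.

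For $\frac12<s<1$, put $\sigma=s-\frac12$ and $T=\xi^2+\mu^2+\sigma^2$. Since $\mu\ge\frac12$, Eqs. (7) and (10) give
$$\Omega_s\Omega_{1-s}=\big(\xi^2+(\mu+\sigma)^2\big)\big(\xi^2+(\mu-\sigma)^2\big)=T^2-4\mu^2\sigma^2\le(T+\sigma)(T-\sigma).$$
The case already proved says $\Omega_{1-s}>T-\sigma>0$. Hence $\Omega_s<T+\sigma=\xi^2+l(l+1)+s^2$.

Finally, integrate $\ln\omega_m$ around the rectangle with corners $\pm R+\frac i2$ and $\pm R+is$. On both vertical sides it equals $\ln R+o(1)$, so their contributions cancel as $R\to\infty$. Taking real parts gives (15). ∎

For $\alpha<1$, Lemma 1 gives strict inequalities between forms on all nonzero $\psi$. Using the span of the first $n+1$ eigenfunctions of the larger form as a trial space, we obtain
$$e_n\big(q_{l(l+1),\,l(l+1)}\big)<\lambda_{n,l}^2<e_n\big(q_{l(l+1),\,m(m-c)}\big). \tag{16}$$
For $1<\alpha<3/2$ both inequalities are reversed.

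## 3. Ladder operators

We now compare two neighbouring angular momenta. The relevant forms in (16) are
$$q^-=q_{m(m-1),\,m(m-c)}\quad\text{for }l,\qquad q^+=q_{m(m+1),\,m(m+1)}\quad\text{for }l+1.$$

**Lemma 2.** *Suppose that $0<c\le3/2$, or that $m\ge2$ and $0<c<2$. Then for all $n\ge0$,*
$$e_{n+1}(q^-)\le e_n(q^+)\quad\text{if }c<1,\qquad e_{n+1}(q^-)\ge e_n(q^+)\quad\text{if }c>1 .$$

*Proof.* The potentials of $q^\mp$ are $\Pi\mp wh$, where
$$\Pi=w(m^2X+\beta Y),\quad h=mX+\gamma Y,\quad \beta=m^2+\frac{m(1-c)}2,\quad\gamma=\frac{m(1+c)}2 .$$
The function $\Pi(t)$ is a positive combination of exponentials and tends to infinity at both ends. It has a unique, nondegenerate minimum $\Pi_0=\Pi(t_0)$. Hence
$$W=\operatorname{sgn}(t_0-t)\sqrt{\Pi-\Pi_0}$$
is smooth and decreasing. We claim that
$$-W'\le h\quad(c<1),\qquad -W'\ge h\quad(c>1). \tag{17}$$

Put $\Phi=\Pi'/(2h)$ and $M=2m(1+3c)$. Division gives $\Phi=-mX+d_1Y+d_2XY/h$, with
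$$d_1=\frac{c(2m+1-c)}{1+c},\qquad d_2=-\frac{m(1-c)(M+1+4c-c^2)}{4(1+c)} .$$
With $y=mX/h\in(0,1)$ we have $(XY/h)'=(Y/m)\,y\big((1+c)y-1\big)$. Therefore
$$h-\Phi'=\frac{(1-c)Y}{4(1+c)}\Big[M-4c^2+(M+1+4c-c^2)\,y\big((1+c)y-1\big)\Big]. \tag{18}$$
Since $y((1+c)y-1)\ge-1/(4(1+c))$, the square bracket is at least
$$\frac{m(6+26c+24c^2)-(1+4c+15c^2+16c^3)}{4(1+c)} .$$

For $m=1$ the numerator is $5+22c+9c^2-16c^3$. Its quotient by $c^3$ is decreasing and is positive at $c=3/2$. For $m\ge2$ the numerator is at least $11+48c+33c^2-16c^3$, which is positive for $c<2$. Under our hypotheses, $h-\Phi'$ thus has the sign of $1-c$.

Now $(\Pi-\Phi^2)'=2\Phi(h-\Phi')$, and $\Phi$ has the sign of $t-t_0$. So $\Pi_0$ is the minimum of $\Pi-\Phi^2$ when $c<1$, and its maximum when $c>1$. This means $|\Phi|\le|W|$ in the first case and $|\Phi|\ge|W|$ in the second. Since $-W'=h|\Phi|/|W|$ for $t\neq t_0$, claim (17) follows.

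Let $\mathcal A=\partial_x-W$ in $L^2(0,L)$. On $C_c^\infty$, the operators $\mathcal A^*\mathcal A+\Pi_0$ and $\mathcal A\mathcal A^*+\Pi_0$ have the potentials $\Pi+wW'$ and $\Pi-wW'$, respectively. For $c<1$, (17) therefore gives
$$q^-[\psi]\le\|\mathcal A\psi\|^2+\Pi_0\|\psi\|^2,\qquad \|\mathcal A^*\psi\|^2+\Pi_0\|\psi\|^2\le q^+[\psi],\qquad\psi\in C_c^\infty. \tag{19}$$
For $c>1$ both inequalities are reversed.

We take $\mathcal A$ to be the minimal closed operator if $c<1$, and the maximal one if $c>1$. Then $\mathcal A^*$ is maximal or minimal, respectively. In each inequality, $C_c^\infty$ is a core for the larger form, so the inequality passes to the min–max values.

It remains to find the kernels. Let $\psi_0=\exp\int W\,dx$. Its logarithmic derivative $\psi_0'/\psi_0=W/w$ tends to $m$ as $t\to-\infty$ and to $-\sqrt\beta$ as $t\to+\infty$. Thus $1/\psi_0\notin L^2(0,L)$, and $\ker\mathcal A^*=\{0\}$.

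The function $\psi_0$ is bounded, so it spans the kernel of the maximal operator. If $c<1$, then $\sqrt\beta>s$ and $\psi_0\in\mathcal D$. Since $|W|\le Cw$, it then lies in the minimal domain as well.

In both cases $\ker\mathcal A$ is one-dimensional. The polar decomposition gives $e_{n+1}(\mathcal A^*\mathcal A)=e_n(\mathcal A\mathcal A^*)$. Together with (19), this proves the lemma. ∎

## 4. Fractional virial theorem for finite dilations

The bounds (16) do not determine the quantum defect. To find it, we join $Q_l$ to a local form by the family
$$Q^\theta[\psi]=q_{l(l+1),\,\mu^2-s^2}[\psi]+\theta\langle\chi,b(D)\chi\rangle,\qquad 0\le\theta\le1, \tag{20}$$
where
$$\chi=Y^{1/2}\psi,\qquad b(\xi)=\Omega_s(\xi)-\xi^2-\mu^2 .$$
Then $Q^1=Q_l$. The symbol acting on $\chi$ is $\Omega^\theta=\xi^2+\mu^2+\theta b$, which is bounded below by a positive multiple of $1+\xi^2$, uniformly in $\theta$.

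By (7), $b(z)=\omega_m(z+is)\omega_m(z-is)-z^2-\mu^2$ is bounded and holomorphic in a strip around $\mathbb R$. Hence $b$ and $b'$ are bounded on $\mathbb R$. Throughout this section $l$ and $\alpha$ are fixed, and the Fourier transform is unitary.

### 4.1 The virial identity at zero energy

A translation of the logarithmic momentum is a dilation. The next lemma uses all dilations of the limiting equation, rather than only their generator.

**Lemma 3.** *Let $\chi\in L^2(\mathbb R)$ be a real distributional solution of $\Omega^\theta(D)\chi=e^{-2c\tau}\chi$. Put $k=e^{-c\tau}/c$, and suppose that for $\tau\le0$*
$$\chi=\zeta e^{s\tau}\cos(\varphi-k)+\varrho,\qquad|\varrho|\le Ce^{c\tau},\quad|\varrho'|\le C . \tag{21}$$
*Then*
$$\Omega^\theta(\xi)\,|\hat\chi(\xi)|^2=\frac{\zeta^2}{4c}\quad\text{for almost every }\xi . \tag{22}$$

*Proof.* Let $P=\Omega^\theta|\hat\chi|^2$. For real $g\in C_c^\infty$, set $g_1(\sigma)=e^{-2c\sigma}g(\sigma)$ and $\eta=g*\chi$. Then $\eta$ is smooth and lies in $H^2$, and
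$$e^{-2c\tau}\eta=g_1*\Omega^\theta(D)\chi\in L^2 .$$
After a cutoff and a passage to the limit, we may test the equation with $\eta$. This gives $\int\hat gP\,d\xi=\int\hat g_1P\,d\xi$. Thus $(1-e^{-2c\sigma})\hat P(\sigma)=0$ as a distribution. So $\hat P$ is a multiple of the delta function, and $P$ is constant.

We evaluate the constant by computing $I(\sigma)=\|\chi(\cdot+\sigma)-\chi\|^2$ in two ways as $\sigma\downarrow0$. First,
$$I(\sigma)=P\int\frac{4\sin^2(\sigma\xi/2)}{\Omega^\theta(\xi)}\,d\xi=2\pi P\sigma+o(\sigma).$$

Second, the equation gives $\chi\in H^2(-1,\infty)$, so the region $\tau\ge-\sigma$ contributes $O(\sigma^2)$. On $\tau\le-\sigma$, the increments of $\varrho$ and of the factor $e^{s\tau}$ have squared norm $O(\sigma^2\ln(1/\sigma))$. With $\epsilon=1-e^{-c\sigma}$, the increment of the cosine contributes
$$\frac{\zeta^2}{c^2}\int_{e^{c\sigma}/c}^\infty4\sin^2\frac{\epsilon k}2\,\sin^2\Big(\varphi-k+\frac{\epsilon k}2\Big)\frac{dk}{k^2}=\frac{\pi\zeta^2\sigma}{2c}+o(\sigma).$$
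Here we substituted $y=\epsilon k$ and used the Riemann–Lebesgue lemma. The cross terms are $o(\sigma)$ by the Cauchy–Schwarz inequality. Comparing the two results gives (22). ∎

### 4.2 Highly excited states

**Lemma 4.** *Let $\theta_j\to\theta$, and let $\psi_j$ be real eigenfunctions of $Q^{\theta_j}$ with eigenvalues $\lambda_j^2\to\infty$. Then*
$$\frac{\langle\chi_j,b(D)\chi_j\rangle}{\lambda_j\int\psi_j^2\,dx}\longrightarrow\frac1{2cL}\int_{\mathbb R}\frac{b(\xi)}{\Omega^\theta(\xi)}\,d\xi . \tag{23}$$

*Proof.* It suffices to prove (23) along a subsequence. We normalize $\int\chi_j^2dt=1$ and omit the index $j$ where possible. All constants are independent of $j$.

*Step 1: the form of the eigenfunction.* With $A=l(l+1)$, the eigenvalue equation is
$$-\psi_{xx}+\frac A{x^2}\psi-\lambda^2\psi=G,\qquad G=-A\Big(wX-\frac1{x^2}\Big)\psi-wY^{1/2}\big(\mu^2-s^2+\theta_jb(D)\big)\chi .$$
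By (12), the relation $w\,dx=dt$, and the Cauchy–Schwarz inequality,
$$\int_0^x|G|\,dx'\le C\Big(\sup_{(0,x)}|\psi|+Y^{1/2}\Big),$$
where $Y$ is evaluated at $x$.

Let $u(y)=\sqrt{\pi y/2}\,J_\mu(y)$ and $v(y)=-\sqrt{\pi y/2}\,\mathcal N_\mu(y)$, where $J_\mu$ and $\mathcal N_\mu$ are the Bessel and Neumann functions. A dot will denote $d/dy$. Because $\mu\ge\frac12$:

- $u$ and $\dot u$ are bounded;
- $v$ and $\dot v$ are bounded for $y\ge1$;
- $u(y_1)v(y_2)$, $\dot u(y_1)v(y_2)$ and $u(y_1)\dot v(y_2)$ are bounded for $y_1\le y_2$.

Since $\psi$ vanishes at $x=0$, variation of constants gives, for some real $a$,
$$\psi(x)=a\,u(\lambda x)+\frac{v(\lambda x)}\lambda\int_0^xu(\lambda x')G\,dx'+\frac{u(\lambda x)}\lambda\int_x^{L/2}v(\lambda x')G\,dx' .$$
For large $\lambda$, the supremum of $|\psi|$ can be absorbed on the left. We obtain
$$|\psi-a\,u(\lambda x)|+|\lambda^{-1}\psi_x-a\,\dot u(\lambda x)|\le C\lambda^{-1}\big(|a|+1+Y^{1/2}\big).$$
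Put $\zeta_j=\lambda^{1/2}a$ and $\tau=t-c^{-1}\ln\lambda$, so that $Y=\lambda e^{c\tau}$. The estimate becomes
$$|\lambda^{1/2}\psi-\zeta_ju(\lambda x)|+|\lambda^{-1/2}\psi_x-\zeta_j\dot u(\lambda x)|\le C\big(|\zeta_j|\lambda^{-1}+\lambda^{-1/2}+e^{s\tau}\big). \tag{24}$$
Moreover,
$$\chi=e^{s\tau}\lambda^{1/2}\psi,\qquad\chi'=s\chi+\frac Yw\,e^{-s\tau}\lambda^{-1/2}\psi_x . \tag{25}$$

*Step 2: the local limit.* On bounded intervals of $\tau$ we have, uniformly, $X/Y\to0$ and $\lambda x=\lambda L-k+o(1)$. Along a subsequence, $\lambda L-\pi\mu/2-\pi/4$ converges modulo $2\pi$ to some $\varphi$. Then
$$u(\lambda x)\to\cos(\varphi-k),\qquad\dot u(\lambda x)\to-\sin(\varphi-k).$$
The normalization of $\chi$ and (24) on $0\le\tau\le1$ show that $\zeta_j$ is bounded. We may assume $\zeta_j\to\zeta$.

By (24) and (25), $\chi_j$ and $\chi_j'$ are locally bounded as functions of $\tau$. A subsequence converges locally uniformly to a function $\chi_\infty$, which satisfies (21). Also, $|\chi_j|\le Ce^{s\tau}$ for $\tau\le0$.

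*Step 3: no mass escapes to the right.* Let $\eta(\tau)=\eta_0(\tau/R)$, where $0\le\eta_0\le1$ is smooth, vanishes on $(-\infty,1]$, and equals $1$ on $[2,\infty)$. Testing the eigenvalue equation with $\eta^2\psi$ gives
$$Q^{\theta_j}[\eta\psi]=\int\frac{\lambda^2}{wY}\eta^2\chi^2d\tau+\int\frac wY\eta'^2\chi^2d\tau+\theta_j\langle\eta\chi,[b(D),\eta]\chi\rangle .$$
Schur's test in Fourier space bounds the commutator by $C\|b'\|_\infty\|\widehat{\eta'}\|_{L^1}=O(1/R)$. The right side is therefore at most $e^{-2cR}+C/R$. The left side is at least a fixed positive multiple of $\|\eta\chi\|^2$.

Together with Step 2, this proves $\chi_j\to\chi_\infty$ in $L^2(d\tau)$. In particular, $\|\chi_\infty\|=1$.

*Step 4: conclusion.* Test the eigenvalue equation with $Y^{-1/2}g(\tau)$, where $g\in C_c^\infty$. The first term of (9) contributes
$$\int\frac XY\big[(\chi'-s\chi)(g'-sg)+A\chi g\big]d\tau\to0 .$$
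On the support of $g$ we have $\lambda^2/(wY)\to e^{-2c\tau}$. Hence $\Omega^\theta(D)\chi_\infty=e^{-2c\tau}\chi_\infty$. Lemma 3 now shows that $\zeta\ne0$ and
$$\langle\chi_j,b(D)\chi_j\rangle\to\frac{\zeta^2}{4c}\int\frac b{\Omega^\theta}\,d\xi .$$

For the denominator in (23), the region $\tau\ge0$ contributes $\lambda\int_0^\infty\chi^2(wY)^{-1}d\tau\le1/\lambda$. On $\tau\le0$, the error in (24) is bounded, and it tends to zero at each fixed $x$. Since $u^2$ has mean value $\frac12$, we obtain $\lambda\int\psi^2dx\to\zeta^2L/2$. This proves (23). ∎

## 5. Anomalous hydrogen atom

### 5.1 Order of the levels

**Theorem 1.** *Let $N\ge1$.*

1. *For $1/2<\alpha<1$, the chain (4) holds.*
2. *For $1<\alpha\le5/4$, every inequality in (4) is reversed.*
3. *For $5/4<\alpha<3/2$, the reversed inequalities hold, with the possible exception of $E_{N,0}>E_{N,1}$.*

*Proof.* We write the proof for $\alpha<1$. For $\alpha>1$ every inequality is reversed. By (16) and Lemma 2,
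$$\lambda_{n+1,l}^2<e_{n+1}(q^-)\le e_n(q^+)<\lambda_{n,l+1}^2 .$$
The two states belong to the same shell, so (8) gives $E_{N,l}<E_{N,l+1}$. The hypothesis of Lemma 2 fails only for $l=0$ and $\alpha>5/4$.

The form $q_{0,0}$ is the Dirichlet Laplacian on $(0,L)$. Hence (16) gives $\lambda_{N-1,0}>\pi N/L$, which by (8) is $E_{N,0}>E^{\rm S}(N)$.

For the last link we recall the envelope argument.$^{[4,5]}$ Let $p_0=(Z/2\alpha N)^{1/c}$. By concavity,
$$|p|^{2\alpha}<(1-\alpha)p_0^{2\alpha}+\alpha p_0^{2\alpha-2}|p|^2\qquad\text{for }|p|\ne p_0 .$$
The min–max principle and the ordinary hydrogen spectrum give
$$E_{N,l}<(1-\alpha)p_0^{2\alpha}-\frac{Z^2}{4\alpha p_0^{2\alpha-2}N^2}=E_N^{\rm B}.\qquad∎$$

### 5.2 The quantum defect

**Theorem 2.** *Let $l\ge0$ and $1/2<\alpha<l+3/2$. Then the Rydberg formula (5) holds.*

*Proof.* The forms $Q^\theta$ make up an analytic family with compact resolvent.$^{[12]}$ So $e_n(Q^\theta)$ is continuous and piecewise analytic in $\theta$. Where it is analytic, the Hellmann–Feynman formula gives, for a real eigenfunction $\psi$ with eigenvalue $\lambda^2=e_n(Q^\theta)$,
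$$\frac{d}{d\theta}\sqrt{e_n(Q^\theta)}=\frac{\langle\chi,b(D)\chi\rangle}{2\lambda\int\psi^2dx}.$$
As $n\to\infty$, the eigenvalues tend to infinity uniformly in $\theta$. By Lemma 4, the right side converges uniformly in $\theta$. Using (11) and (15), we find
$$\lambda_{n,l}-\sqrt{e_n(Q^0)}\to\frac1{4cL}\int_0^1\!\!\int_{\mathbb R}\frac{b}{\Omega^\theta}\,d\xi\,d\theta=\frac1{4cL}\int_{\mathbb R}\ln\frac{\Omega_s}{\xi^2+\mu^2}\,d\xi=0. \tag{26}$$

It remains to treat the local form $Q^0$. By (12), its potential differs by a function $F\in L^1(0,L)$ from the Pöschl–Teller potential$^{[13]}$
$$\Big(\frac\pi{2L}\Big)^2\left[\frac{\mu^2-\frac14}{\sin^2(\pi x/2L)}+\frac{\mu^2/c^2-\frac14}{\cos^2(\pi x/2L)}\right].$$
On the form domain $H_0^1(0,L)$, this potential has the eigenvalues $(\pi/2L)^2(2n+1+\mu+\mu/c)^2$.

Given $\epsilon>0$, split $F$ into a bounded part and a part of $L^1$ norm at most $\epsilon$. For $\psi$ normalized in $L^2(0,L)$ we have $\|\psi\|_\infty^2\le\|\psi_x\|\le C\,Q^0[\psi]^{1/2}$. Therefore
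$$\Big|\int F|\psi|^2dx\Big|\le C\epsilon\,Q^0[\psi]^{1/2}+C_\epsilon .$$
By the min–max principle, the square roots of the two eigenvalue sequences differ by $o(1)$. With (26), this gives
$$\lambda_{n,l}=\frac\pi L\Big(n+\frac12+\frac{1+c}{2c}\,\mu\Big)+o(1)=\frac\pi L(N-\delta_l)+o(1).$$
Substitution into (8) yields (5). ∎

### 5.3 Comparison with the Bohr model

Let $1/2<\alpha<3/2$ and $\alpha\ne1$.

**Both ends of the chain are sharp.** Theorem 2 gives $E_{N,0}/E^{\rm S}(N)\to1$. For the other end, note that $E^{\rm B}_N$ corresponds in (8) to $\lambda=Nw_0$, where
$$w_0=\min w=2\alpha\,c^{-c/(1+c)} .$$
If $\alpha<1$, then (16) and Theorem 1 give
$$l(l+1)w_0^2<\lambda_{0,l}^2<(l+1)^2w_0^2 .$$
If $\alpha>1$, then $\lambda_{0,l}>(l+1)w_0$. In this case the reversed form of (16), with a fixed trial function supported near the minimum of $w$, gives $\limsup_{l\to\infty}\lambda_{0,l}/l\le w_0$. In both cases $E_{N,N-1}/E_N^{\rm B}\to1$.

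**At fixed $l$, the Bohr formula fails at leading order.** By Theorem 2,
$$\lim_{N\to\infty}\frac{E^{\rm B}_N}{E_{N,l}}=(2\alpha-1)\Big(\sin\frac\pi{2\alpha}\Big)^{\frac{2\alpha}{2\alpha-1}} . \tag{27}$$
This ratio differs from $1$, because $E_{N,0}$ lies strictly between $E^{\rm S}(N)$ and $E_N^{\rm B}$. At the exponent $2\alpha=2.3566$ of Ref. [3], it is about $1.29$. The Bohr formula therefore overstates the binding of these Rydberg states by about 29%.

**The splitting.** For fixed $l$, Eq. (5) gives
$$E_{N,l+1}-E_{N,l}\sim\frac{2\alpha(1-\alpha)}{(2\alpha-1)^2}\,\frac{|E^{\rm S}(N)|}N,\qquad N\to\infty. \tag{28}$$
In particular, the one inequality left open in part 3 of Theorem 1 holds for all sufficiently large $N$.

## 6. Conclusion

We have studied the eigenvalues of the anomalous hydrogen atom directly from its Schrödinger equation. Squaring the equation in momentum space placed every level between two Sturm–Liouville eigenvalues, and a ladder operator then fixed the order of the levels in every shell. The result covers the whole Lévy range $1/2<\alpha<1$ in which the Coulomb problem is subcritical, and also the range $1<\alpha\le5/4$, which contains the exponent used in Ref. [3].

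The virial identity (22) gave the Rydberg constant and the exact quantum defect at fixed angular momentum. The fractional Bohr formula is asymptotically correct for the circular states. At fixed $l$ it is off by the factor (27).

We have not proved $E_{N,0}>E_{N,1}$ for small $N$ when $5/4<\alpha<3/2$. The ordering of complete shells for $\alpha\ge3/2$ and the rate of convergence in (5) also remain open.
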